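\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\into}{\hookrightarrow}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of the topological invariance of\\
torsion-sensitive intersection homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Friedman proved that refining the stratification of a CS set does not change
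the torsion-sensitive Deligne sheaf, provided the two perversities are
compatible. We give a short proof of this theorem in full generality, starting
from the definition of the Deligne sheaf and quoting only textbook sheaf theory.
The argument makes no use of the conical structure of the finer stratification.
As a result it also compares two unrelated stratifications directly, with no
intrinsic stratification as intermediary.
\end{abstract}

\section{Introduction}

The torsion-sensitive Deligne sheaves, or \emph{ts-Deligne sheaves}, of
Friedman \cite{F-dual} give a version of intersection homology that satisfies
duality over any PID. Like the classical Deligne sheaves, they are built by
alternating pushforwards and truncations, but each truncation retains a
prescribed kind of torsion in one additional degree. The construction requires
a stratification, and the main theorem of \cite{F-inv} controls its dependence
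on that choice.

\begin{theorem*}[Friedman; Theorem \ref{T: main} below]
Let a space carry CS set stratifications $X$ and $\X$, the first refining the
second, both adapted to a ts-coefficient system $\mc E$. If the ts-perversities
$\vec p$ on $X$ and $\vec q$ on $\X$ are $\mc E$-compatible, then the
ts-Deligne sheaves $\mc P_{X,\vec p,\mc E}$ and $\mc P_{\X,\vec q,\mc E}$ are
quasi-isomorphic.
\end{theorem*}

Our purpose is to give a simpler proof. Here is the idea. On a distinguished
neighborhood $\R^m\times cL$ of $\X$, the coarse Deligne sheaf has the form
$\pi^!G$, where $\pi$ is the projection to $cL$. Now $\pi$ is \emph{constant}
on the coarse stratum $\R^m\times\{v\}$, and hence on every fine stratum inside
it, however that stratum is embedded. So the $!$-restrictions of the Deligne
sheaf to all these strata come from a single complex on a point, and their
stalks differ only by the shifts that Poincar\'e duality dictates.
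Compatibility of the perversities says that these shifts do no harm.

\paragraph{History.}
Goresky and MacPherson \cite{GM2} proved the invariance of classical
intersection homology by means of support and cosupport axioms and a canonical
filtration; see also Borel \cite[Section V.4]{Bo}. King \cite{Ki} used singular
chains and the intrinsic stratification of a CS set. For perversities that vary
from stratum to stratum, there are chain-level invariance theorems of Valette
\cite{Va}, of Chataur, Saralegi-Aranguren, and Tanr\'e \cite{CST}, and of
Saralegi-Aranguren \cite{Sa}. These do not treat the torsion-sensitive theory.

The closest work is Friedman's. His note \cite{F-two} contains two short proofs
for Goresky--MacPherson perversities. The first relies on the support and
cosupport axioms, which are not available for general perversities
\cite[Section 5.1]{F-inv}. The second is the classical case of the argument in
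\cite{F-inv}, which is the only earlier proof of the full theorem that we know.
That argument starts from an axiomatic characterization of ts-Deligne sheaves
and its equivalence with a second characterization in terms of costalks at
points. It uses Sch\"urmann's constructibility theorems \cite{Sch} for both
stratifications, and it computes the costalks by a K\"unneth formula and an
analysis of hypercohomology on conical neighborhoods.

\paragraph{Results.}
The proof here consists of Lemma \ref{L: recognize}, which recognizes a
ts-Deligne sheaf from one long exact sequence, Lemma \ref{L: local}, which
carries out the idea above, and one chain of inequalities. It needs no second
system of axioms, no K\"unneth formula, no computation on a cone or link, and
no constructibility theorem beyond the one-paragraph induction in Lemma
\ref{L: local}. A partial order on the values of ts-perversities takes the
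place of the case analysis by degrees and primes. The only results quoted are
the three general facts of Section \ref{S: sheaves}, none of which involves a
stratification.

Section \ref{S: background} fixes definitions, and Section \ref{S: inv}
completes the proof. Section \ref{S: pairs} is a supplement. There we run the
same argument on the intersections of the strata of two arbitrary
stratifications, although these intersections need not be manifolds. This
recovers the invariance theorem for constrained perversities
\cite[Theorem 3.23]{F-inv} without the intrinsic stratifications of
\cite[Section 6]{F-inv}. It also removes the hypotheses there that the
coefficients be maximal and the stratifications fully adapted.

\paragraph{Remarks.}
Several ingredients are old, although we prove them here. Lemma
\ref{L: recognize} is the first axiomatic characterization of
\cite{GM2} and \cite[Theorem 4.8]{F-dual}, written in the style of
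Be\u{\i}linson, Bernstein, and Deligne \cite{BBD}. The induction in Lemma
\ref{L: local} is a form of the usual argument that Deligne sheaves are
constructible \cite[Section V.3]{Bo}, and the local description of the Deligne
sheaf as a pullback is also used in \cite{F-inv,F-two}. Finally, the principle
that refinement shifts $!$-restrictions by the relative codimension goes back to
the comparison of perverse t-structures in \cite[Proposition 2.1.14]{BBD}.

\section{Definitions and background}\label{S: background}

\subsection{Spaces}

An $n$-dimensional \emph{CS set} is a Hausdorff space with a closed filtration
$X=X^n\supset\dots\supset X^{-1}=\emptyset$ in which $X^m-X^{m-1}$ is an
$m$-manifold, each of whose points has an open neighborhood in $X$ filtered
homeomorphic to $\R^m\times cL$. Here $cL$ is the open cone on a compact
filtered space $L$, and $c\emptyset$ is a point. As in \cite{F-inv}, we take
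$X$ paracompact with $X-X^{n-1}$ dense. The components of the sets
$X^m-X^{m-1}$ are the \emph{strata}; they are \emph{regular} if $m=n$ and
\emph{singular} otherwise. All that we use of the local structure is this:

\begin{enumerate}[label=(N), ref=(N)]
\item\label{N} Each point of an $m$-dimensional stratum $S$ has an open
neighborhood $N=\R^m\times C$, with $C$ locally compact, such that every fiber
of the projection $\pi:N\to C$ lies in one stratum and $N\cap S$ is a single
fiber $\pi^{-1}(v)$.
\end{enumerate}

Put $U_k=X-X^{n-k}$, and let $i_k:U_k\into U_{k+1}$ be the inclusion. Thus
$U_1\subset\dots\subset U_{n+1}=X$ are open, and the strata of codimension $k$
partition $U_{k+1}-U_k$ into relatively open subsets.

\subsection{Algebra}

Fix a PID $R$. If $\wp$ is a set of primes of $R$ (taken up to units) and $M$
is an $R$-module, $T^\wp M$ denotes the submodule of elements killed by some
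product of primes from $\wp$. We call $M$ \emph{$\wp$-torsion} if $T^\wp M=M$
and \emph{$\wp$-torsion free} if $T^\wp M=0$.

Let $\Lambda$ be the set of pairs $a=(\ell,\wp)$ with $\ell\in\Z$. Write
$a+c=(\ell+c,\wp)$ for $c\in\Z$, and give $\Lambda$ the lexicographic partial
order:
\[
(\ell,\wp)\le(\ell',\wp')\quad\text{if}\quad \ell<\ell',
\quad\text{or}\quad \ell=\ell'\text{ and }\wp\subset\wp'.
\]
Each $a=(\ell,\wp)$ determines a natural submodule $t_aH$ of every graded
module $H$:
\[
(t_aH)^i=\begin{cases}
H^i,& i\le \ell,\\
T^\wp H^i,& i=\ell+1,\\
0,& i>\ell+1.
\end{cases}
\]
Clearly $t_a(H/t_aH)=0$, and $t_aH\subset t_bH$ when $a\le b$. For a complex
of modules $K$ we write
\[
K\le a\quad\text{if}\quad t_aH^*(K)=H^*(K),\qquad\qquad
a<K\quad\text{if}\quad t_aH^*(K)=0.
\]
(An acyclic complex satisfies both.) These relations can be chained as the
notation suggests: $K\le a\le b$ implies $K\le b$, and $a\le b<K$ implies
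$a<K$. Also, $a<K$ is equivalent to $a+c<K[-c]$.

\subsection{Sheaves}\label{S: sheaves}

We work in bounded below derived categories of sheaves of $R$-modules on
locally compact Hausdorff spaces, and $\cong$ means isomorphism there. The
inclusion of a locally closed subset $Z$ is written $j_Z$, and the map from $Z$
to a point is written $\epsilon_Z$. We quote the following from Kashiwara and
Schapira \cite{KS}, where $\pi:\R^m\times C\to C$ is the projection.

\begin{enumerate}[label=(F\arabic*), ref=(F\arabic*)]
\item\label{F1} \emph{Formal properties}
\cite[Sections 2.6 and 3.1]{KS}. We have $(fg)^!\cong g^!f^!$. The functor
$j_Z^!$ is the right derived functor of $j_Z^*\Gamma_Z$, where $\Gamma_Z$ takes
sections supported in $Z$; for open $Z$ it is restriction. If $Z$ is closed and
$i$ is the inclusion of its complement, there is a distinguished triangle
$F\to Ri_*i^*F\to j_{Z*}j_Z^!F[1]\to F[1]$. If $i:V\into C$ is open, then
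$R(\id\times i)_*\pi^!\cong\pi^!Ri_*$.

\item\label{F2} \emph{Poincar\'e duality}
\cite[Proposition 3.3.2]{KS}. We have $\pi^!\cong\pi^*[m]$. In particular, if
$M$ is a topological manifold and $K$ is a complex of modules, then every stalk
of $\epsilon_M^!K$ is $K[\dim M]$.

\item\label{F3} \emph{Homotopy invariance}
\cite[Proposition 2.7.8]{KS}. A complex on $\R^m\times C$ is isomorphic to some
$\pi^*G$ if and only if its cohomology sheaves are locally constant on each
fiber of $\pi$.
\end{enumerate}

In view of the triangle in \ref{F1}, it is convenient to abbreviate
\[
Q_ZF=j_Z^!F[1].
\]

\subsection{ts-Deligne sheaves}\label{S: deligne}

The definitions here are those of \cite{F-dual,F-inv}. A \emph{ts-perversity}
is a function $\vec p=(\vec p_1,\vec p_2)$ from the singular strata of $X$ to
$\Lambda$. A \emph{ts-coefficient system} $\mc E$ is a complex on a subset of
$X$ whose cohomology sheaves are locally constant, have finitely generated
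stalks, and vanish outside degrees $0$ and $1$. On each component there must
also be a $\wp$ for which $\mc H^1(\mc E)$ is $\wp$-torsion and
$\mc H^0(\mc E)$ is $\wp$-torsion free. The stratification is \emph{adapted} to
$\mc E$ if the domain of $\mc E$ contains $U_1$.

For a complex $A$ on $U_{k+1}$, its truncation $\mf t_kA\subset A$ is the
subcomplex with the following stalks. Over $U_k$ nothing changes. At a point
$x$ of a codimension $k$ stratum $S$ with $\vec p(S)=(\ell,\wp)$, we keep all
of $A_x$ in degrees $\le\ell$, the cocycles with $\wp$-torsion cohomology class
in degree $\ell+1$, and nothing in higher degrees. The inclusion therefore
identifies
\[
H^*((\mf t_kA)_x)=t_{\vec p(S)}H^*(A_x).
\]
In particular the functor $\mf t_k$ preserves quasi-isomorphisms. The
\emph{ts-Deligne sheaf} is $\mc P=\mc P_{X,\vec p,\mc E}=\mc P_{n+1}$, where
\[
\mc P_1=\mc E|_{U_1},\qquad \mc P_{k+1}=\mf t_kRi_{k*}\mc P_k.
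\]
Note that $\mc P_k=\mc P|_{U_k}$. We likewise write $F_k=F|_{U_k}$ for any
complex $F$ on $X$.

\begin{lemma}\label{L: recognize}
A complex $F$ on $X$ is isomorphic to $\mc P_{X,\vec p,\mc E}$ if and only if
$F_1\cong\mc E|_{U_1}$ and, at each point $x$ of each singular stratum $S$,
\begin{equation}\label{E: cut}
F_x\le\vec p(S)<(Q_SF)_x.
\end{equation}
\end{lemma}

\begin{proof}
Let $S\subset U_{k+1}-U_k$, and put $a=(\ell,\wp)=\vec p(S)$ and
$H=H^*((Ri_{k*}F_k)_x)$. Since $S$ is open in $U_{k+1}-U_k$, the triangle of
\ref{F1} gives an exact sequence
\[
\cdots\to H^i(F_x)\xrightarrow{\ \alpha\ }H^i\to H^i((Q_SF)_x)
\xrightarrow{\ \delta\ }H^{i+1}(F_x)\to\cdots.
\]
If $F=\mc P$, then $\alpha$ is the inclusion of $t_aH$ by construction. Hence
$H^*((Q_SF)_x)\cong H/t_aH$, and \eqref{E: cut} holds.

Conversely, assume \eqref{E: cut}. Then $\delta=0$, because its source vanishes
for $i\le\ell$ and its target vanishes for $i>\ell$. So $\alpha$ is injective.
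Its image is contained in $t_aH$ by the first inequality. Its image also
contains $t_aH$, which maps into $t_aH^*((Q_SF)_x)=0$. Thus both natural maps
\[
F_{k+1}\longleftarrow\mf t_kF_{k+1}\longrightarrow\mf t_kRi_{k*}F_k
\]
are isomorphisms on the cohomology of every stalk, and $F_k\cong\mc P_k$
follows by induction on $k$.
\end{proof}

\section{Topological invariance}\label{S: inv}

Let $X$ and $\X$ be CS set stratifications of one space, both adapted to
$\mc E$, with ts-perversities $\vec p$ and $\vec q$ respectively. We write
$\mc P=\mc P_{X,\vec p,\mc E}$ and $\PP=\mc P_{\X,\vec q,\mc E}$. In this
section $X$ \emph{refines} $\X$, meaning that every stratum of $X$ lies in a
stratum of $\X$.

\begin{definition}\label{D: compatible}
The ts-perversities $\vec p$ and $\vec q$ are \emph{$\mc E$-compatible} if the
following holds at each point $x$ of each singular stratum $S$ of $X$. Let
$\bS$ be the stratum of $\X$ through $x$, and let $c=\dim\bS-\dim S$. Then
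\begin{align}
\vec q(\bS)&\le\vec p(S)\le\vec q(\bS)+c
  &&\text{if $\bS$ is singular,}\label{E: sing}\\
\mc E_x&\le\vec p(S)<\mc E_x[1-c]
  &&\text{if $\bS$ is regular.}\label{E: reg}
\end{align}
\end{definition}

\begin{remark}
This is \cite[Definition 3.1]{F-inv} in our notation. Writing out the order on
$\Lambda$ turns \eqref{E: sing} into condition 1 of that definition. Condition
2 asks that $-1\le\vec p_1(S)\le c-1$, with these requirements at the extreme
values, where $\wp=\vec p_2(S)$:
\[
\begin{array}{c|cccc}
\vec p_1(S) & -1 & 0 & c-2 & c-1\\ \hline
H^0(\mc E_x) & \wp\text{-torsion} & \text{any} & \wp\text{-torsion free} & 0\\
H^1(\mc E_x) & 0 & \wp\text{-torsion} & \text{any} & \wp\text{-torsion free}
\end{array}
\]
The lower bound and the first two columns give $\mc E_x\le\vec p(S)$. Since the
cohomology of $\mc E_x[1-c]$ sits in degrees $c-1$ and $c$, the upper bound and
the last two columns give $\vec p(S)<\mc E_x[1-c]$. The only difference is that
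\eqref{E: reg} imposes no bounds where $\mc E_x\cong0$. So the theorem below
contains all of \cite[Theorem 3.6]{F-inv}.
\end{remark}

All of the geometry is in the next lemma, which concerns $\X$ alone.

\begin{lemma}\label{L: local}
Let $x$ be a point of a stratum $\bS$ of $\X$, regular or singular. There are
an open neighborhood $N$ of $x$ and a complex of modules $K$ such that
\[
Q_Z\PP\cong\epsilon_Z^!K\qquad
\text{for every locally closed }Z\subset N\cap\bS.
\]
\end{lemma}

\begin{proof}
Choose $\pi:N=\R^m\times C\to C$ and $v\in C$ as in \ref{N}, and let $U_k$,
$i_k$, and $\mf t_k$ refer to $\X$. Each $N\cap U_k$ is a union of fibers, so it
equals $\R^m\times V_k$ with $V_k$ open in $C$. Call a complex on such a set a
\emph{pullback} if it has the form $\pi^!G$. By \ref{F2} and \ref{F3}, this
means that its cohomology sheaves are locally constant on fibers.

The restriction of $\mc E$ to $N\cap U_1$ is a pullback. The functor $Ri_{k*}$
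takes pullbacks to pullbacks by the last formula of \ref{F1}. So does
$\mf t_k$: a fiber lies in one stratum, so along it each cohomology sheaf is
kept, discarded, or replaced by its $\wp$-torsion subsheaf for a fixed $\wp$,
and it remains locally constant in every case. By induction,
$\PP|_N\cong\pi^!G$ for some complex $G$ on $C$.

Finally, $\pi$ maps $Z$ to the point $v$, that is,
$\pi j_Z=j_{\{v\}}\epsilon_Z$. Hence
\[
Q_Z\PP\cong j_Z^!\pi^!G[1]\cong\epsilon_Z^!\,j_{\{v\}}^!G[1],
\]
and we take $K=j_{\{v\}}^!G[1]$.
\end{proof}

\begin{theorem}\label{T: main}
If $X$ refines $\X$ and the ts-perversities $\vec p$ and $\vec q$ are
$\mc E$-compatible, then $\mc P\cong\PP$.
\end{theorem}

\begin{proof}
We check that $\PP$ meets the conditions of Lemma \ref{L: recognize} for $X$
and $\vec p$. It restricts to $\mc E$ on the regular strata of $X$, since these
lie in regular strata of $\X$. Now let $x\in S\subset\bS$ and $c$ be as in
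Definition \ref{D: compatible}. Apply Lemma \ref{L: local} to the two manifolds
$N\cap S$ and $N\cap\bS$. By \ref{F2} we get $(Q_S\PP)_x\cong K[\dim S]$ and
$(Q_\bS\PP)_x\cong K[\dim\bS]$. Therefore
$(Q_S\PP)_x\cong(Q_\bS\PP)_x[-c]$, and what we must show is
\begin{equation}\label{E: goal}
\PP_x\le\vec p(S)<(Q_\bS\PP)_x[-c].
\end{equation}
If $\bS$ is regular, then it is open, so $\PP_x\cong\mc E_x$ and
$(Q_\bS\PP)_x\cong\mc E_x[1]$. In this case \eqref{E: goal} is the hypothesis
\eqref{E: reg}. If $\bS$ is singular, then Lemma \ref{L: recognize} for $\X$
and the hypothesis \eqref{E: sing} give
\[
\PP_x\le\vec q(\bS)\le\vec p(S)\le\vec q(\bS)+c<(Q_\bS\PP)_x[-c].\qedhere
\]
\end{proof}

\begin{remark}
Property \ref{N} was used only for $\X$, so $X$ could be any refining closed
filtration with manifold strata. Likewise, with compatibility defined by
\eqref{E: sing} and \eqref{E: reg}, $\mc E$ could be any bounded below complex
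with locally constant cohomology sheaves.
\end{remark}

\section{Arbitrary pairs of stratifications}\label{S: pairs}

We keep the notation of Section \ref{S: inv}, but now $X$ and $\X$ are any two
$n$-dimensional CS set stratifications adapted to $\mc E$. They may have no
common CS set refinement \cite[Remark 3.27]{F-inv}, which is why one usually
passes to a common coarsening. However, Lemma \ref{L: local} places no
regularity condition on $Z$, so we can simply intersect the strata.

\begin{theorem}\label{T: pairs}
Suppose that \eqref{E: sing} and \eqref{E: reg} hold whenever $S$ is a singular
stratum of $X$, $\bS$ is a stratum of $\X$ with $c=\dim\bS-\dim S\ge0$, and
$x\in S\cap\bS$. Suppose also that the same is true with $(X,\vec p)$ and
$(\X,\vec q)$ exchanged. Then $\mc P\cong\PP$.
\end{theorem}

\begin{proof}
Let $\kappa(x)$ be the sum of the codimensions of the two strata $S$ and $\bS$
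through $x$. Near $x$ neither codimension can increase, and one of them drops
at every point outside $S\cap\bS$. So the sets $W_k=\{\kappa<k\}$,
$1\le k\le 2n+1$, are open, and each $W_{k+1}-W_k$ is partitioned into
relatively open sets of the form $Z=S\cap\bS$. Label each such $Z$ by the
perversity value of whichever of $S$ and $\bS$ has the smaller dimension. If
the dimensions agree, so do the values, by \eqref{E: sing}.

The construction of Section \ref{S: deligne} and the proof of Lemma
\ref{L: recognize} use nothing more than a finite chain of open sets with
labelled partitions of this kind. As $\mc P$ and $\PP$ both restrict to $\mc E$
on $W_1$, it is enough to show that both satisfy \eqref{E: cut} along each $Z$.
By symmetry, assume $\dim S\le\dim\bS$, so that the label is
$a=(\ell,\wp)=\vec p(S)$.

We need one observation. If $e$ is the inclusion of a locally closed subset of
$S$ and $A$ is a complex on $S$ all of whose stalks satisfy $a<A_y$, then the
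same holds for $e^!A$. Indeed, $e^!$ is the right derived functor of a left
exact subfunctor of $e^*$. So $\mc H^i(e^!A)=0$ for $i\le\ell$, and
$\mc H^{\ell+1}(e^!A)$ embeds in $e^*\mc H^{\ell+1}(A)$, which is $\wp$-torsion
free.

Let $x\in Z$. Lemma \ref{L: recognize} for $X$, together with the observation
applied to $A=Q_S\mc P$, gives $\mc P_x\le a<(Q_Z\mc P)_x$. For $\PP$, the
inequalities \eqref{E: goal} follow from \eqref{E: sing} or \eqref{E: reg}
exactly as before. Take $N$ and $K$ from Lemma \ref{L: local}, and let
$e:N\cap Z\into S$. Then
\[
Q_{N\cap Z}\PP\cong\epsilon_{N\cap Z}^!K\cong e^!\epsilon_S^!K.
\]
Every stalk of $\epsilon_S^!K$ is $K[\dim S]\cong(Q_\bS\PP)_x[-c]$. So
\eqref{E: goal} and the observation give $\PP_x\le a<(Q_Z\PP)_x$.
\end{proof}

A function $\vec p:\Z_{\ge1}\to\Lambda$, evaluated on codimensions, defines a
ts-perversity on every stratification. In the terminology of \cite{F-inv}, it
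is \emph{weakly constrained} if $\vec p(k)\le\vec p(k+1)\le\vec p(k)+1$ for all
$k$.

\begin{corollary}
Let $\vec p$ be weakly constrained. Then
$\mc P_{X,\vec p,\mc E}\cong\mc P_{\X,\vec p,\mc E}$ in each of the following
cases:
\begin{enumerate}
\item no codimension one stratum of either stratification meets a regular
stratum of the other, and $\mc E_x\le\vec p(2)<\mc E_x[-1]$ throughout the
domain of $\mc E$;
\item $X^{n-1}=\X^{n-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Iterating the growth condition gives
$\vec p(k)\le\vec p(k+c)\le\vec p(k)+c$, which is \eqref{E: sing}. In the second
case, \eqref{E: reg} never arises. In the first it arises only with $c\ge2$, and
then
\[
\mc E_x\le\vec p(2)\le\vec p(c)\le\vec p(2)+(c-2)<\mc E_x[1-c].
\]
Now apply Theorem \ref{T: pairs}.
\end{proof}

The two cases contain the two cases of \cite[Theorem 3.23]{F-inv}. The theorem
of Goresky and MacPherson is the first case with no codimension one strata,
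$\mc E$ a local system in degree $0$, and $\vec p(k)=(\bar p(k),\emptyset)$ for
a classical perversity $\bar p$, extended by $\bar p(1)=0$.

\end{document}
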